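\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Hbar}{\overline{H}}

\title[Local points of subvarieties of semi-abelian varieties]{A short proof of Sun's theorem on local points of subvarieties of almost isotrivial semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a semi-abelian variety over a global function field, geometrically isogenous to one defined over a finite field, and a finitely generated group $H$ of its rational points. Sun proved that on a sufficiently non-constant subvariety, the families of local points which are limits of elements of $H$ are finite in number and belong to $H$. We give a short proof of this theorem in its full generality. It rests on a comparison of valuations in one completion and on one application of Chebotarev's theorem.
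\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $K$ is the function field of a curve over a finite field of characteristic $p$, and $\Omega$ is a set of places of $K$ which omits only finitely many. For a field $L$ we write $L^s\subset\overline{L}$ for its separable and algebraic closures. For each $v\in\Omega$, the completion of $K$ at $v$ is $K_v$, and we fix a $K$-embedding $\Kbar\subset\overline{K_v}$. Let $A$ be a semi-abelian variety over $K$ and $X\subset A$ a closed $K$-subvariety, possibly reducible. Put
$$
A_\Omega=\prod_{v\in\Omega}A(K_v),\qquad X_\Omega=\prod_{v\in\Omega}X(K_v),
$$
with the product of the $v$-adic topologies. We regard $A(K)$ as a subgroup of $A_\Omega$, and write $\Hbar$ for the closure in $A_\Omega$ of a subgroup $H\subset A(K)$.

We are concerned with the equality
\begin{equation}\label{maineq}
X_\Omega\cap\Hbar=X(K)\cap H.
\end{equation}
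Poonen and Voloch \cite{PV} established it for $H=A(K)$ and coset-free $X$, when $A$ is an abelian variety with $A(K^s)[p^\infty]$ finite and with no nonzero isotrivial quotient over $\Kbar$. Their proof uses Hrushovski's work \cite{Hr} on the Mordell--Lang conjecture. More recently, Creutz and Voloch \cite{CV} treated non-isotrivial curves of genus at least two in any abelian variety. Creutz \cite{Cr} proved that $X_\Omega\cap\overline{A(K)}$ is the closure of $X(K)$ for every $X$, when $\Omega$ contains all places and $A$ is an abelian variety with no nonzero isotrivial quotient over $\Kbar$. None of these results contains the following theorem of Sun \cite[Theorem 1]{Sun}, which we prove here anew.

\begin{thm}\label{main}
Let $f:A\to A_0$ be an isogeny over $\Kbar$, where $A_0$ is a semi-abelian variety defined over $\overline{\mathbb{F}_p}$. Suppose that no closed subvariety of $A_0$ of positive dimension which is defined over $\overline{\mathbb{F}_p}$ lies in a translate $P+f(X)$ with $P\in A_0(\Kbar)$. If $H\subset A(K)$ is a finitely generated subgroup, then \eqref{maineq} holds and both of its sides are finite.
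\end{thm}

The examples in \cite{Sun} show that one can drop neither the condition on $X$ nor the finite generation of $H$. The only earlier proof known to us is the original one. It lowers the dimension of $X$ step by step, using a Hilbert scheme argument from \cite{AV} and a descent of ideals by iterative derivations. It then handles dimension zero through the congruence subgroup property, obtained by splitting $A_0$ up to isogeny and applying Milne's theorem \cite{Mil} to the abelian factor.

The proof below needs none of these tools, and it quotes no result of Mordell--Lang type. It has two steps. Section \ref{multiple} shows that a point of $\Hbar$ belongs to $H$ as soon as one of its positive multiples is a global point. Section \ref{reduction} shows that every point of $X_\Omega\cap\Hbar$ has such a multiple. Each step depends on one key proposition, proved in Section \ref{pfkey}. Proposition \ref{div} says that, after a single finite extension of $K$, a global point which is locally divisible by $n$ is divisible by $n$, for every $n$. Proposition \ref{local} says that the points of $X$ in a sufficiently small coset around a local point $x$ are finite in number and differ from $x$ by torsion. The main saving comes from translating $X$ by $x$ itself rather than by global approximations to $x$. There is then only one system of equations to examine, and linear algebra suffices.

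Several ideas are borrowed. The use of the fact that multiplication by a power $q$ of $p$ produces points whose coordinates are $q$-th powers comes from Abramovich and Voloch \cite{AV}. Ziegler \cite{Zi} runs their argument over a local field, after a translation, for formal groups. Proposition \ref{local} is an elementary isotrivial counterpart of \cite[Lemma 6.2]{Hr}, as used in \cite{PV}. From \cite{PV} we also take Lemma \ref{closure}, the role of the separability of $K_v/K$, and the plan of showing that the local components differ by torsion. Local points are compared with the Zariski closure of the $K^s$-points in \cite{Cr}. Finally, the proof of Proposition \ref{div} is a cohomology-free form of the classical argument for Galois modules split by a cyclic extension (see \cite[I.9]{ADT} and \cite{DZ}). In \cite{Sun} that argument is applied to $\Gm$ with $n$ prime to $p$; we observe that it applies to $A$ itself and to all $n$.

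From Theorem \ref{main}, Sun deduces a result on the Brauer--Manin obstruction for curves. That deduction is unchanged, and we do not repeat it.

\section{Preliminaries}\label{pre}

\subsection{}\label{facts}
We use the following standard facts.

\begin{enumerate}
\item[(F1)] The extension $K_v/K$ is separable; in particular $K_v\cap\Kbar\subset K^s$. (If $t\in K$ is a uniformizer at $v$, the basis $1,t,\dots,t^{p-1}$ of $K$ over $K^p$ stays independent over $K_v^p$.) On an integral $K$-variety whose function field is separable over $K$, the $K^s$-points are Zariski dense \cite[\S2.2]{BLR}.

\item[(F2)] On an extension of an abelian scheme by a torus, multiplication by any $n\geq1$ is finite and surjective. If $A_0$ is a semi-abelian variety over a finite field $k$ and $q$ is a power of $\#k$, then multiplication by $q$ is the $q$-power Frobenius endomorphism followed by the Verschiebung, which is defined over $k$ \cite[VII$_{\mathrm A}$, \S4]{SGA}. Hence $qA_0(L)\subset A_0(L^q)$ for every field $L\supset k$.

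\item[(F3)] A finite morphism of $K_v$-varieties induces a proper, hence closed, map on $K_v$-points. (The roots of monic polynomials of fixed degree with bounded coefficients are bounded.)

\item[(F4)] (Chebotarev \cite[Chapter 9]{Ro}.) Each conjugacy class in the Galois group of a finite Galois extension of $K$ is the Frobenius class of infinitely many places.

\item[(F5)] (Mordell--Weil \cite{LN} and the unit theorem \cite[Chapter 14]{Ro}.) If $B$ is an abelian variety over $K$, and $O_S$ is the ring of $S$-integers for a nonempty finite set $S$ of places, then $B(K)$ and $O_S^*$ are finitely generated.
\end{enumerate}

\subsection{}\label{topology}
From now on $A$, $A_0$, $f$, $X$ and $H$ are as in Theorem \ref{main}.

\begin{lemma}\label{closure}
For every $n\geq 1$, each subgroup $nA(K_v)$ is closed in $A(K_v)$, and $\Hbar\subset H+nA_\Omega$.
\end{lemma}

\begin{proof}
The first claim follows from (F2) and (F3). Since $H/nH$ is finite, $H+nA_\Omega$ is a finite union of cosets of the closed subgroup $nA_\Omega$. So it is a closed set containing $H$.
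\end{proof}

\begin{lemma}\label{extend}
It suffices to prove Theorem \ref{main} over a finite extension $K'$ of $K$.
\end{lemma}

\begin{proof}
Let $\Omega'$ consist of the places of $K'$ above $\Omega$. The natural map $A_\Omega\to A_{\Omega'}$ is continuous and injective, and it is the identity on $H$. It therefore embeds $X_\Omega\cap\Hbar$ in the corresponding set for $K'$. By the theorem over $K'$, the latter set is finite and equal to $X(K')\cap H=X(K)\cap H$.
\end{proof}

\subsection{}\label{standing}
Accordingly, we assume for the rest of the paper that
\begin{itemize}
\item $A_0$ is defined over a finite field $k\subset K$, and $f$ is defined over $K$;
\item $A$ is an extension, over $K$, of an abelian variety $B$ by $\Gm^d$.
\end{itemize}
Write $k_v=\kbar\cap K_v$ for the finite field of constants of $K_v$. For every field $L\supset\kbar$ we have
\begin{equation}\label{tors0}
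A_0(L)_{\mathrm{tors}}=A_0(\kbar),
\end{equation}
because each $A_0[n]$ is finite over $k$, and $A_0(\kbar)$ is a union of finite groups.

\begin{lemma}\label{torsion}
All torsion points of $A(\Kbar)$ are defined over $K\kbar$. For each $v\in\Omega$, the group $A(K_v)_{\mathrm{tors}}$ is finite.
\end{lemma}

\begin{proof}
Some integer $e\geq1$ kills the finite group scheme $\ker f$, so $[e]=g\circ f$ for a $K$-homomorphism $g:A_0\to A$. A torsion point of $A(\Kbar)$ has the form $eb=g(f(b))$ with $b$ torsion, and $f(b)\in A_0(\kbar)$ by \eqref{tors0}. This proves the first claim. Again by \eqref{tors0}, $f$ maps $A(K_v)_{\mathrm{tors}}$ into the finite group $A_0(k_v)$, and its kernel is finite.
\end{proof}

\begin{lemma}\label{model}
We have $\bigcap_{n\geq1}\bigl(H+nA(K)\bigr)=H$. Moreover, the closure of $H$ in $A(K_v)$ is compact for some $v\in\Omega$.
\end{lemma}

\begin{proof}
Let $P$ lie in the intersection. For a large finite set $S$ of places, $A$ is the generic fibre of an extension $\mathcal{A}$ of an abelian scheme over $O_S$ by $\Gm^d$, and $\Gamma=\mathcal{A}(O_S)$ contains $H$ and $P$. The group $\Gamma$ is an extension of a subgroup of $B(K)$ by $(O_S^*)^d$, so it is finitely generated by (F5).

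If $a\in A(K)$ and $na\in\Gamma$, then $a$ is a $K$-point of the finite $O_S$-scheme $[n]^{-1}(na)$. As $O_S$ is integrally closed, $a\in\Gamma$. Thus the class of $P$ in the finitely generated group $\Gamma/H$ is divisible by every $n$, and so it is zero.

Finally, let $v\in\Omega\setminus S$ and let $O_v\subset K_v$ be the valuation ring. Then $H$ lies in the compact group $\mathcal{A}(O_v)$.
\end{proof}

\section{The Case of a Global Multiple}\label{multiple}

The subvariety $X$ plays no part in this section. We need the following local-global principle, proved in Subsection \ref{pfdiv}. It relies on the assumptions of Subsection \ref{standing}; for an elliptic curve on which such a principle fails, see \cite{CVdiv}.

\begin{prop}\label{div}
For every $n\geq1$, we have $A(K)\cap nA_\Omega=nA(K)$.
\end{prop}

\begin{prop}\label{global}
If $Q\in\Hbar$ and $mQ\in A(K)$ for some $m\geq1$, then $Q\in H$.
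\end{prop}

\begin{proof}
For each $n\geq1$, Lemma \ref{closure} gives $h_n\in H$ with $Q-h_n\in nA_\Omega$. Then $mQ-mh_n$ lies in $A(K)\cap mnA_\Omega$, so by Proposition \ref{div} it equals $mna_n$ for some $a_n\in A(K)$. The global point $P_n=h_n+na_n$ satisfies
$$
mP_n=mQ,\qquad P_n\in H+nA(K),\qquad Q-P_n\in nA_\Omega.
$$
By the first relation, the $P_n$ take only finitely many values. Hence some point $P$ equals $P_{j!}$ for infinitely many $j$, and so
$$
P\in H+nA(K)\quad\text{and}\quad Q-P\in nA_\Omega\qquad\text{for all }n\geq1.
$$
Lemma \ref{model} now gives $P\in H$.

Given $v\in\Omega$, take for $n$ the order of $A(K_v)_{\mathrm{tors}}$, which is finite by Lemma \ref{torsion}. Write $Q_v-P=ny$ with $y\in A(K_v)$. Since $m(Q_v-P)=0$, the point $y$ is torsion, and so $ny=0$. Thus $Q=P$.
\end{proof}

\section{The Reduction Step}\label{reduction}

The hypothesis on $X$ enters only through the next statement, which concerns a single place and is proved in Subsection \ref{pflocal}.

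\begin{prop}\label{local}
For each $v\in\Omega$ and each $x\in A(K_v)$, there is a power $q$ of $p$ such that
$$
E=\{y\in A(K_v^s):\ x+qy\in X(K_v^s)\}
$$
is a finite set of torsion points.
\end{prop}

Because it allows points over $K_v^s$, this statement controls all the other places too.

\begin{prop}\label{spread}
If $Q\in X_\Omega\cap\Hbar$, then $mQ\in A(K)$ for some $m\geq1$.
\end{prop}

\begin{proof}
Fix $v\in\Omega$. Let $q$ and $E$ be given by Proposition \ref{local} for $x=Q_v$, and let $m\geq1$ kill $E$. By Lemma \ref{closure} we can write $Q=h+qR$ with $h\in H$ and $R\in A_\Omega$. Let $W\subset A$ be the inverse image of $X$ under the $K$-morphism $y\mapsto h+qy$. Then $R_w\in W(K_w)$ for all $w\in\Omega$. Since $h+qy=Q_v+q(y-R_v)$, we have
\begin{equation}\label{W}
W(K^s)\subset W(K_v^s)=R_v+E.
\end{equation}
In particular $W(K^s)$ is finite.

Let $w\in\Omega$, and let $V\subset W$ be the reduced closure of the image of $R_w:\Spec K_w\to W$. The function field of $V$ is a subfield of $K_w$, so $V(K^s)$ is dense in $V$ by (F1). As $V(K^s)$ is finite, $V$ has dimension zero. Thus $R_w$ is algebraic over $K$, and $R_w\in W(K^s)$ by (F1).

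By \eqref{W}, multiplication by $m$ sends the nonempty set $W(K^s)$ to a single point $P$. Since $W(K^s)$ is stable under $\Gal(K^s/K)$, this point lies in $A(K)$. Hence $mR_w=P$ for all $w\in\Omega$, and $mQ=mh+qP\in A(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{spread} and \ref{global} show that $X_\Omega\cap\Hbar\subset H$. Since $X_\Omega\cap H=X(K)\cap H$, this gives \eqref{maineq}.

For the finiteness, use Lemma \ref{model} to choose $v\in\Omega$ such that the closure $C$ of $H$ in $A(K_v)$ is compact. Let $x\in C$, and take $q$ as in Proposition \ref{local}. Finitely many cosets of the closed subgroup $qA(K_v)$ cover $H$, and hence cover $C$. Therefore $C\cap(x+qA(K_v))$ is an open neighbourhood of $x$ in $C$. By Proposition \ref{local} it contains only finitely many points of $X$. Finitely many such neighbourhoods cover $C$, so $X(K_v)\cap C$ is finite, and so is its subset $X(K)\cap H$.
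\end{proof}

\section{The proofs of the two key propositions}\label{pfkey}

\subsection{The proof of Proposition \ref{div}}\label{pfdiv}
Let $P\in A(K)\cap nA_\Omega$, and consider the finite set
$$
\Sigma=\{R\in A(K^s):\ nR=P\}.
$$
Let $G$ be the group of permutations of $\Sigma$ induced by $\Gal(K^s/K)$. We must find a point of $\Sigma$ fixed by $G$.

For each $v\in\Omega$, the equation $nR=P$ has a solution in $A(K_v)$. This solution is algebraic over $K$ by (F2), so it lies in $\Sigma$ by (F1), whether or not $p$ divides $n$. It is fixed by the decomposition group at $v$. By (F4), every element of $G$ is conjugate to an element in the image of one of these decomposition groups. Hence \emph{every element of $G$ has a fixed point in $\Sigma$}.

An element of $\Gal(K^s/K\kbar)$ fixes the difference of any two points of $\Sigma$, by Lemma \ref{torsion}. As it fixes one point of $\Sigma$, it fixes them all. Thus $G$ is a finite quotient of $\Gal(K\kbar/K)\cong\widehat{\mathbb{Z}}$, and so it is cyclic. A fixed point of a generator is fixed by $G$. \qed

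\subsection{The proof of Proposition \ref{local}}\label{pflocal}
Write $K_v=k_v((t))$ and $L=K_v^s$, so that $\kbar\subset L$. Embed $A_0$ as a locally closed subvariety of a projective space over $k$. The closed subset $Y=f(X)-f(x)$ is cut out in $A_0$ by finitely many homogeneous polynomials $g_j$ over $K_v$. Their coefficients span a finite-dimensional $k_v$-subspace of $k_v((t))$. By Gaussian elimination, this subspace has a basis $c_1,\dots,c_r$ whose valuations are pairwise distinct. Write
\begin{equation}\label{expand}
g_j=\sum_{i=1}^r c_i\,g_{ij},
\end{equation}
where the $g_{ij}$ are homogeneous polynomials over $k_v$. Let $Z\subset A_0$ be the common zero locus of all the $g_{ij}$. It is defined over $k_v$ and contained in $Y$.

We claim that $Z$ is finite. Since $f(x)$ need not be algebraic over $K$, we first replace it by a point which is. The closed subset
$$
T=\bigcap_{z\in Z(\kbar)}\bigl(f(X)-z\bigr)
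$$
of $A_0$ is defined over $\Kbar$, and it has the $\overline{K_v}$-point $f(x)$. By the Nullstellensatz, there is a point $a\in T(\Kbar)$. Then $f(X)-a$ contains $Z(\kbar)$, and hence its Zariski closure $Z$. The hypothesis of Theorem \ref{main} now proves the claim. Consequently $Z(L)=Z(\kbar)$, and by \eqref{tors0} this is a finite set of torsion points.

Let $q$ be a power of $\#k$ so large that the valuations of the $c_i$ are pairwise distinct modulo $q$. In a linear combination of the $c_i$ over $K_v^q$, the nonzero terms have distinct valuations. So the $c_i$ are linearly independent over $K_v^q$. They remain independent over $L^q$, because the purely inseparable extension $K_v/K_v^q$ and the separable extension $L^q/K_v^q$ are linearly disjoint.

Now let $y\in E$. The point $z=qf(y)=f(x+qy)-f(x)$ lies on $Y$, and by (F2) it has homogeneous coordinates in $L^q$. Evaluating \eqref{expand} at these coordinates gives
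$$
\sum_{i=1}^r c_i\,g_{ij}(z)=0,\qquad\text{with all } g_{ij}(z)\in L^q.
$$
Hence every $g_{ij}(z)$ vanishes, that is, $z\in Z(L)$. So the homomorphism $qf$ maps $E$ into a finite set of torsion points. Its kernel is finite, and therefore $E$ is also a finite set of torsion points. \qed

\end{document}
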